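\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rc}{\check\rho_\alpha}
\newcommand{\rh}{\hat\rho_\alpha}
\newcommand{\tU}{\widetilde U}
\newcommand{\tl}{\tilde\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Uniform Lipschitz stability for scalar conservation laws\\ with moving flux constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strongly coupled ODE-PDE model of Delle Monache and Goatin, in which a slow vehicle limits the traffic flux at its own position and is slowed down by congestion ahead. For the quadratic flux and data of bounded variation, Liard and Piccoli proved a Lipschitz estimate whose constant grows exponentially with the total variation. We prove existence, uniqueness and Lipschitz dependence of entropy solutions for every uniformly concave $C^2$ flux and every measurable initial density. The constants are explicit and depend neither on the data nor on time, and those for the vehicle position are optimal. We also prove uniqueness when the desired speed of the vehicle is a control of bounded variation that stays away from the maximal speed of the cars. The proof rests on an exact decoupling: the vehicle is a passive particle of an unconstrained conservation law with a truncated flux.
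\end{abstract}

\section{Introduction and main results}

\subsection{Presentation of the problem}

A bus or an autonomous vehicle that drives more slowly than the surrounding cars acts as a moving bottleneck. Such vehicles can be used to regulate traffic, and for this purpose one needs to know that the model determines the evolution and how it amplifies errors in the measured density. In the models below the bulk traffic obeys the Lighthill--Whitham--Richards equation \cite{LW,Ric} and the slow vehicle (SV) obeys an ODE.

In \cite{LMP} the SV acts on the flux through a cut-off function. Delle Monache and Goatin \cite{DG14} used instead a point constraint of the type studied in \cite{CG,AGS}, and constructed solutions of bounded variation by wave-front tracking. This existence theory was completed in \cite{LP21} and extended to time-dependent speeds in \cite{GGLP}. The problem with a prescribed trajectory is treated in \cite{DG17,Syl22}, and a nonlocal version of the ODE in \cite{Syl21}.

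For the fully coupled local problem, the best stability result known to us is that of Liard and Piccoli \cite[Theorem 1]{LP19}. It concerns $f(\rho)=\rho(1-\rho)$ and data in $L^1\cap BV$. It is proved by estimating tangent vectors along wave-front tracking approximations, and its Lipschitz constant contains a factor $\exp(3TV(\rho_0)/\rho^*)$, with $\rho^*$ as below.

We consider the system of \cite{DG14} with a general flux:
\begin{equation}\label{eq}
\begin{array}{ll}
\partial_t\rho+\partial_x f(\rho)=0, & (t,x)\in\R^+\times\R,\\
f(\rho(t,y(t)\pm))-\dot y(t)\rho(t,y(t)\pm)\le F_\alpha(\dot y(t)), & t\in\R^+,\\
\dot y(t)=\min\{V_b,\,v(\rho(t,y(t)+))\}, & t\in\R^+,\\
\rho(0,\cdot)=\rho_0,\qquad y(0)=y_0. &
\end{array}
\end{equation}
Here $\rho\in[0,1]$ is the density and $y$ is the SV position. Throughout the paper,
\begin{equation}\label{hyp}
f\in C^2([0,1]),\qquad f''<0,\qquad f(0)=f(1)=0.
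\end{equation}
The speed of the cars is $v(\rho)=f(\rho)/\rho$, with $v(0)=f'(0)$. The desired speed of the SV is $V_b\in(0,f'(0))$, and
\[
F_\alpha(s)=\alpha\max_{k\in[0,1]}\big(f(k)-sk\big),\qquad \alpha\in(0,1).
\]
We write $F=F_\alpha(V_b)$. Let $\rc<\rh$ be the two roots of $f(\rho)=F+V_b\rho$, and define $\rho^*\in(\rh,1)$ by $v(\rho^*)=V_b$. Finally, set
\begin{equation}\label{K}
c=V_b-f'(\rho^*),\qquad K=\frac{1}{\rho^*-\rc-F/c}.
\end{equation}
Strict concavity gives $c>0$ and $F<c(\rho^*-\rh)$. In particular $1/\rho^*<K<\infty$.

\subsection{Main results}

Entropy solutions are understood in the sense of Definition \ref{def} below.

\begin{theorem}\label{main1}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] For every $\rho_0\in L^\infty(\R;[0,1])$ and $y_0\in\R$, problem \eqref{eq} has exactly one entropy solution $(\rho,y)$.
\item[(ii)] Let $\tilde\rho$ be the Kruzhkov solution of
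\[
\partial_t\tilde\rho+\partial_x\min\{f(\tilde\rho),F+V_b\tilde\rho\}=0,\qquad\tilde\rho(0,\cdot)=\rho_0,
\]
and let $r=\max\{\tilde\rho,\rho^*\}$. Then $y$ is the unique Carath\'eodory solution of $\dot y=v(r(t,y+))$, $y(0)=y_0$.
\item[(iii)] If $(\rho^1,y^1)$ and $(\rho^2,y^2)$ are entropy solutions with $\rho_0^1-\rho_0^2\in L^1(\R)$, then for all $t\ge0$
\begin{align}
y^1(t)-y^2(t)&\le K\int_\R(\rho_0^2-\rho_0^1)^+\,dx+\frac{(y_0^1-y_0^2)^+}{\rho^*},\label{esty}\\
\|\rho^1(t)-\rho^2(t)\|_{L^1}&\le\|\rho_0^1-\rho_0^2\|_{L^1}
+4(\rh-\rc)\Big(K\|\rho_0^1-\rho_0^2\|_{L^1}+\frac{|y_0^1-y_0^2|}{\rho^*}\Big).\label{estrho}
\end{align}
\item[(iv)] For every $f$, $V_b$ and $\alpha$, neither $K$ nor $1/\rho^*$ can be lowered in \eqref{esty}, even for piecewise constant data.
\end{enumerate}
\end{theorem}

In the setting of \cite{LP19} we have $c=\rho^*=1-V_b$, $\rh-\rc=\rho^*\sqrt{1-\alpha}$ and $\rho^*K=4/(1+\sqrt{1-\alpha})^2$. Hence, for all $\alpha$, all $V_b$ and all times,
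\begin{align*}
\|\rho^1(t)-\rho^2(t)\|_{L^1}&\le5\|\rho_0^1-\rho_0^2\|_{L^1}+4|y_0^1-y_0^2|,\\
(1-V_b)\,|y^1(t)-y^2(t)|&\le4\|\rho_0^1-\rho_0^2\|_{L^1}+|y_0^1-y_0^2|.
\end{align*}
Estimate \eqref{esty} also contains a comparison principle: adding cars never moves the SV forward. Uniqueness in (i) holds among all entropy solutions, however they are constructed.

The second result concerns the controlled model, for which existence with $BV$ data is studied in \cite{GGLP}. We know of no earlier uniqueness theorem for general controls of bounded variation.

\begin{theorem}\label{main2}
Assume \eqref{hyp}. Let $u:\R^+\to[0,\bar u]$ have locally bounded variation, with $\bar u<f'(0)$, and replace $V_b$ by $u(t)$ in \eqref{eq}. Then for every $\rho_0\in L^\infty(\R;[0,1])$ and $y_0\in\R$ there is at most one entropy solution.
\end{theorem}

We work with the cumulative number of cars and the Hopf--Lax formula, following Newell \cite{New} and Daganzo \cite{Dag}. Representing a bottleneck by an internal condition, as in \eqref{rep} below, is known \cite{CB,SC}, and the running minimum in \eqref{tU} is the classical formula for a point queue. Paths of passive particles were studied in \cite{CM,DD}, where H\"older estimates are proved, and in \cite{FMO}, where their uniqueness is related to the entropy condition. Differentiation along a path of initial data is the idea behind the tangent vectors of \cite{BCP,LP19}. The main new ingredients are the decoupling (ii) and the estimate of Lemma \ref{key}.

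Section \ref{prelim} defines solutions and studies the truncated problem. Theorem \ref{main1} is proved in Section \ref{proof1} and Theorem \ref{main2} in Section \ref{proof2}. The proof of Lemma \ref{key} and the examples for (iv) are given in the Appendix.

\section{Notations and preliminary materials}\label{prelim}

\subsection{The Cauchy problem: entropy solutions}

We denote by $\Gamma$ the graph of the SV trajectory. We say that $\rho$ has traces $\rho^\pm$ on $\Gamma$ if
\[
\frac1h\int_0^h|\rho(t,y(t)\pm x)-\rho^\pm(t)|\,dx\longrightarrow0\quad\text{in }L^1_{loc}(dt)\text{ as }h\to0^+.
\]
Along some sequence $h\to0$ the convergence then holds for a.e.\ $t$.

\begin{definition}\label{def}
A couple $(\rho,y)\in C^0(\R^+;L^1_{loc}(\R;[0,1]))\times W^{1,1}_{loc}(\R^+)$ with initial value $(\rho_0,y_0)$ is an entropy solution of \eqref{eq} if
\begin{enumerate}
\item $\rho$ is a weak solution of the PDE in $(0,\infty)\times\R$ and satisfies Kruzhkov's entropy inequalities away from $\Gamma$;
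\item $\rho$ has traces on $\Gamma$, and $\dot y=\min\{V_b,v(\rho^+)\}$ for a.e.\ $t$;
\item for a.e.\ $t$ we have $f(\rho^\pm)-\dot y\rho^\pm\le F_\alpha(\dot y)$, with equality if $\rho^->\rho^+$.
\end{enumerate}
\end{definition}

\begin{remark}
Conditions 1 and 3 are the usual admissibility conditions for a flux constraint: a downward jump is allowed only at the SV, and only when the constraint is saturated. See \cite[Section 2.1]{Syl22} for their equivalence with the entropy inequalities of the type introduced in \cite{CG}. In \cite{LP19} they are not written in the definition of solution but are built into the Riemann solver. Without an entropy condition, uniqueness already fails far from the SV.
\end{remark}

From now on we use the frame moving with speed $V_b$, and keep the names $x$, $\rho$ and $\Gamma$. Put
\[
z(t)=y(t)-V_bt,\qquad g(k)=f(k)-V_bk,\qquad\psi(k)=v(k)-V_b .
\]
Then $g(k)=k\psi(k)$, $g(0)=g(\rho^*)=0$, $g(\rc)=g(\rh)=F$ and $g'(\rho^*)=-c$. The function $\psi$ is Lipschitz and decreasing. The equations become
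\[
\partial_t\rho+\partial_xg(\rho)=0,\qquad\dot z=\psi(\max\{\rho^+,\rho^*\}).
\]

Fix $N_0$ with $N_0'=-\rho_0$. A weak solution has a Lipschitz potential $N$ with $N_x=-\rho$, $N_t=g(\rho)$ and $N(0,\cdot)=N_0$. Set $n(t)=N(t,z(t))$. Differentiating $\frac1h\int_0^hN(t,z(t)\pm x)\,dx$ and letting $h\to0$, we find, whenever the traces exist,
\begin{equation}\label{RH}
\dot n=g(\rho^\pm)-\dot z\rho^\pm\quad\text{a.e.}
\end{equation}
For an entropy solution $\dot z<0$ thus implies $\dot n=0$. Since $F_\alpha(\dot y)>0$, we obtain for a.e.\ $t$
\begin{equation}\label{basic}
\dot z\le0,\qquad0\le\dot n\le F,\qquad\big(\rho^->\rho^+\ \Longrightarrow\ \dot z=0\text{ and }\dot n=F\big).
\end{equation}

\subsection{The Hopf--Lax formula and characteristics}

We use Kruzhkov's local uniqueness and comparison theorems \cite{Kru}, and the following classical fact (see \cite[Chapter 3]{Eva} and \cite{KR}). If $H$ is concave and Lipschitz on $[0,1]$, then
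\[
(t,x)\longmapsto\min_{\xi\in\R}\Big\{N_0(\xi)+\max_{k\in[0,1]}\big(tH(k)-k(x-\xi)\big)\Big\}
\]
is the potential of the Kruzhkov solution with flux $H$ and datum $\rho_0$. For $H=g$ we write
\[
\ell(t,x)=\max_{k\in[0,1]}\big(tg(k)-kx\big),\qquad U(t,x)=\min_\xi\{N_0(\xi)+\ell(t,x-\xi)\},\qquad\rho_U=-U_x .
\]
For $t>0$, $\rho_U(t,\cdot)$ has one-sided limits everywhere, and $\rho_U(t,x-)\le\rho_U(t,x+)$.

Let $\Lambda=[g'(1),g'(0)]$, and let $R$ be the inverse of $g'$, extended by constants outside $\Lambda$. It is Lipschitz and nonincreasing. The function $\ell$ is Lipschitz, convex, subadditive, and nonincreasing in $x$. For $t>0$ it is $C^1$, with gradient $(g(k),-k)$ where $k=R(x/t)$. We have $\ell(t,x)=tL(x/t)$, where $L=\ell(1,\cdot)$ is strictly convex on $\Lambda$ and $L(0)=F/\alpha>F$. Since $-1\le N_0'\le0$, the minimum defining $U$ is attained with $(x-\xi)/t\in\Lambda$.

The potential of any weak solution satisfies $N_t+\lambda N_x\le L(\lambda)$ a.e.\ for every $\lambda$. Hence
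\begin{equation}\label{sub}
N(t',x')-N(t,x)\le\ell(t'-t,x'-x)\qquad(t\le t'),
\end{equation}
and in particular $N\le U$. If $N$ satisfies \eqref{sub}, a \emph{characteristic} of $N$ is a segment of positive duration and speed $\lambda\in\Lambda$ whose endpoints give equality in \eqref{sub}. Its \emph{density} is $R(\lambda)$. Subsegments of characteristics are characteristics, and the following properties hold.
\begin{itemize}
\item[(C1)] If one characteristic starts where another ends, they have the same speed. Otherwise the strict convexity of $L$ would contradict \eqref{sub}.
\item[(C2)] If a characteristic of density $k$ ends at $(t,x)$, then $N(t,x+h)\le N(t,x)-kh+o(|h|)$ by \eqref{sub}. So $k=-N_x(t,x)$ when this derivative exists.
\item[(C3)] If $\dot z\le0$ and $\dot n\le F$, no characteristic joins two points of $\Gamma$. Indeed, for $s<t$,
\[
n(t)-n(s)<(t-s)L(0)\le\ell(t-s,z(t)-z(s)).
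\]
\end{itemize}
We call \emph{active} the times in the open set
\[
\cA=\{t>0:\ n(t)<U(t,z(t))\},
\]
as well as the corresponding points of $\Gamma$.

\begin{lemma}\label{back}
Let $(\rho,y)$ be an entropy solution. Every point $(t,x)\notin\Gamma$ with $t>0$ is the endpoint of a characteristic that starts on $\{t=0\}\cup\Gamma$ and has no other point on $\Gamma$. Consequently
\begin{equation}\label{rep}
N(t,x)=\min\Big\{U(t,x),\ \min_{0\le s\le t}\big[n(s)+\ell(t-s,x-z(s))\big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau<t$ close to $t$. By local uniqueness, $N$ coincides near $(t,x)$ with the Hopf--Lax evolution of $N(\tau,\cdot)$. So some characteristic ends at $(t,x)$. By (C1) and the continuity of $N$, it extends backwards until it meets $\{t=0\}\cup\Gamma$. This gives ``$\ge$'' in \eqref{rep} off $\Gamma$, and on $\Gamma$ we take $s=t$. The reverse inequality follows from \eqref{sub}.
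\end{proof}

\begin{lemma}\label{sat}
For an entropy solution, $\dot z=0$ and $\dot n=F$ a.e.\ on $\cA$.
\end{lemma}

\begin{proof}
Let $t\in\cA$ be a time at which $\dot z$ and the traces exist and \eqref{RH}, \eqref{basic} hold. For $x\ne z(t)$ close to $z(t)$ we have $N(t,x)<U(t,x)$. The characteristic of Lemma \ref{back} therefore starts at a point $(s,z(s))$. As $x\to z(t)$ we have $s\to t$, since otherwise a limit segment would violate (C3).

The speed of this characteristic is larger than $\frac{z(t)-z(s)}{t-s}$ if $x>z(t)$, and smaller if $x<z(t)$. By (C2), $\rho^+\le R(\dot z)\le\rho^-$. If the two traces were equal, \eqref{RH} would give $\dot n=L(\dot z)\ge L(0)>F$. Hence $\rho^->\rho^+$, and we conclude by \eqref{basic}.
\end{proof}

\subsection{Introduction of the truncated problem}

Let $G=\min\{g,F\}$, $\hat\lambda=g'(\rh)\in(-c,0)$ and $\check\lambda=g'(\rc)>0$. Define
\begin{equation}\label{tl}
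\tl(t,x)=\max_{k\in[0,1]}\big(tG(k)-kx\big)=
\begin{cases}
Ft-\rh x&\text{if }\hat\lambda t\le x\le0,\\
Ft-\rc x&\text{if }0\le x\le\check\lambda t,\\
\ell(t,x)&\text{otherwise.}
\end{cases}
\end{equation}
For $t>0$ and $x\ne0$ the maximizer $k$ is unique, and equals $\rh$, $\rc$ and $R(x/t)$ in the three cases. For $x=0$ the maximizers fill $[\rc,\rh]$. Comparing one-sided derivatives gives the following rule.
\begin{itemize}
\item[(T)] Let $m$, $t>0$ and $x$ be functions of a real parameter, differentiable at an interior point where $m-\tl(t,x)$ is maximal. Then $m'=G(k)t'-kx'$ at that point, for some maximizer $k$ in \eqref{tl}.
\end{itemize}
The convex function $s\mapsto\ell(s,x)+F(t-s)$ has derivative $g(R(x/s))-F$, so its minimum over $[0,t]$ is $\tl(t,x)$. The potential of $\tilde\rho$ is therefore
\begin{equation}\label{tU}
\tU(t,x)=\min_\xi\{N_0(\xi)+\tl(t,x-\xi)\}=\min_{0\le s\le t}\{U(s,x)+F(t-s)\}.
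\end{equation}
It satisfies \eqref{sub} with $\tl\le\ell$ in place of $\ell$. Moreover $\tU_t\le F$, with equality on the open set $\{\tU<U\}$.

A \emph{ray} is a segment with speed in $\Lambda$ from $(0,\xi)$ to $(t,x)$, $t>0$, where the \emph{foot} $\xi$ is a minimizer in \eqref{tU}. Along a ray, the increments of $\tU$ are given by $\tl$. The rays ending at $(t,x)$ form a nonempty compact family. We denote by $\xi^+(t,x)$ the foot of the \emph{rightmost} one, and set
\[
r(t,x)=\max\Big\{\rho^*,R\Big(\frac{x-\xi^+(t,x)}{t}\Big)\Big\},\qquad
\cJ=\{(t,x):\ t>0,\ x-\xi^+(t,x)\le-ct\}.
\]
We call $\cJ$ the \emph{jam set}. Note that $r=\rho^*$ outside $\cJ$, and that $\tU=U$ on $\cJ$ by \eqref{tl}.

\begin{lemma}\label{lemr}
\begin{itemize}
\item[\textbf{A.}] The function $r$ is upper semicontinuous and $\cJ$ is closed in $\{t>0\}$.
\item[\textbf{B.}] For $t>0$, $r(t,\cdot)$ is the right-continuous representative of $\max\{\tilde\rho(t,\cdot),\rho^*\}$, and $r(t,x')\ge r(t,x)-\mathrm{Lip}(R)(x'-x)/t$ for $x'>x$.
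\item[\textbf{C.}] The function $r$ is constant along every rightmost ray.
\item[\textbf{D.}] If $\rho_0^1\le\rho_0^2$, then $r^1\le r^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Limits of rays are rays, so $\xi^+$ is upper semicontinuous. This gives A.

If $x<x'$ and $\xi^+(t,x)>\xi^+(t,x')$, exchanging the two feet does not increase the total cost, because $\tl(t,\cdot)$ is convex. This contradicts the maximality of $\xi^+(t,x')$. So $\xi^+(t,\cdot)$ is nondecreasing, hence right-continuous, and the inequality in B follows. Where $\tU_x$ exists, (T) shows that $-\tU_x$ is a maximizer for $\tl(t,x-\xi^+)$. Thus $r=\max\{\tilde\rho,\rho^*\}$ there.

By subadditivity of $\tl$, every foot for an intermediate point of a ray is also a foot for its endpoint. So the initial parts of a rightmost ray are rightmost, which is C. In D the function $N_0^2-N_0^1$ is nonincreasing, so the largest minimizer for $N_0^2$ is at least that for $N_0^1$.
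\end{proof}

\subsection{Trajectories of the truncated problem}

\begin{lemma}\label{ode}
For every $t_0\ge0$ and $x_0\in\R$, the equation
\begin{equation}\label{pass}
\dot z=\psi(r(t,z))\quad\text{for a.e.\ }t>t_0
\end{equation}
has a unique Lipschitz solution with $z(t_0)=x_0$. Any two solutions satisfy
\begin{equation}\label{start}
z^1(t)-z^2(t)\le\frac{(z^1(t_0)-z^2(t_0))^+}{\rho^*}\qquad(t\ge t_0).
\end{equation}
With $n(t)=\tU(t,z(t))$, we have for a.e.\ $t$
\begin{equation}\label{alt}
\dot n=0\ \text{ if }(t,z(t))\in\cJ,\qquad\quad\dot z=0\text{ and }0\le\dot n\le F\ \text{ otherwise.}
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is bounded and measurable, so a Filippov solution exists \cite{Fil}. For a.e.\ $t$, its derivative lies between the lower and upper limits of $\psi(r(t,x))$ as $x\to z(t)$. By Lemma \ref{lemr}.A, $\psi(r)\le\dot z\le0$, where $r=r(t,z(t))$. Thus \eqref{pass} holds if $r=\rho^*$. It also holds if only one ray ends at $(t,z(t))$, for then $\xi^+$ is continuous there.

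In the remaining case, apply (T) to the rightmost ray and to another one. This gives $\dot n=G(r)-r\dot z=G(k)-k\dot z$ for some $k<r$. By concavity,
\[
\dot z=\frac{G(r)-G(k)}{r-k}\le\frac{G(r)}r=\psi(r).
\]
This proves existence. For any solution, (T) applied to the rightmost ray gives $\dot n=G(k)-k\dot z$, with $k=r$ on $\cJ$ and $k<\rho^*$ outside $\cJ$. This is \eqref{alt}.

Let now $z^2\le z^1$ be two solutions. Kruzhkov's inequality for $\tilde\rho$ with the constant $\rho^*$ reads $\partial_tr+\partial_x(r\psi(r))\le0$. Test it with $H_h(x-z^2(t))-H_h(x-z^1(t))$, where $H_h(x)=\min\{1,x^+/h\}$. The lateral terms are
\[
\pm\frac1h\int_{z^i(t)}^{z^i(t)+h}r\,\big(\psi(r)-\dot z^i\big)\,dx.
\]
They are bounded and tend to $0$ for a.e.\ $t$, by right-continuity of $r(t,\cdot)$. Hence $t\mapsto\int_{z^2(t)}^{z^1(t)}r\,dx$ is nonincreasing. As $\rho^*\le r\le1$, this proves \eqref{start} for ordered solutions. The maximum and the minimum of two solutions are solutions, so uniqueness follows. Solutions therefore keep their initial order, and \eqref{start} holds in general.
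\end{proof}

The dependence on the density is given by the next lemma, which is proved in Appendix \ref{appkey}.

\begin{lemma}\label{key}
Let $\rho_0^1\le\rho_0^2$ and $\varepsilon=\int_\R(\rho_0^2-\rho_0^1)\,dx$. Let $t_0>0$ satisfy $K\varepsilon<\check\lambda t_0$. If $z^i$ solves \eqref{pass} for the datum $\rho_0^i$ and $z^1(t_0)=z^2(t_0)$, then $0\le z^1(t)-z^2(t)\le K\varepsilon$ for all $t\ge t_0$.
\end{lemma}

\section{Proof of Theorem \ref{main1}}\label{proof1}

\subsection{Ideas of the proof (decoupling by truncation)}

The truncated problem imposes the flux constraint at every point, and not only at the SV. This changes the density, but it does not change the number of cars that overtake the SV. The reason is that, in the moving frame, the SV is at rest at active times and can only drift backwards at other times. We shall prove that
\begin{equation}\label{dec}
n(t)=\tU(t,z(t))\qquad\text{for all }t\ge0
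\end{equation}
and that $z$ solves \eqref{pass}. The solution is then obtained in three successive steps: $\tU$ from \eqref{tU}, $z$ from \eqref{pass}, and $N$ from \eqref{rep}.

\begin{example}
Let $\rho_0\equiv k\in(\rc,\rh)$, $N_0(x)=-kx$ and $y_0=0$. Then $\tU=Ft-kx$, so $\tilde\rho\equiv k$, $z\equiv0$ and $n(t)=Ft$. Formula \eqref{rep} gives $N=\min\{g(k)t-kx,\tl(t,x)\}$. The density takes the values $k,\rh,\rc,k$ from left to right, as prescribed by the Riemann solver of \cite{DG14}.
\end{example}

The following lemma is used for both uniqueness and existence.

\begin{lemma}\label{ident}
Let $z$ be Lipschitz, and let $n$ and $N$ satisfy \eqref{dec} and \eqref{rep}. Then $\tU\le N\le U$ and $N(t,z(t))=n(t)$. If $-N_x$ has a right trace $\rho^+$ on $\Gamma$, then $\max\{\rho^+,\rho^*\}=r(t,z(t))$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Since $\tU$ satisfies \eqref{sub}, every term in \eqref{rep} is at least $\tU(t,x)$. Taking $s=t$ shows that $N=\tU$ on $\Gamma$. Therefore $N(t,z)-N(t,z+h)\le\int_z^{z+h}r\,dx$ for $h>0$, and $\rho^+\le r(t,z)$. By subadditivity of $\ell$, $N$ satisfies \eqref{sub}. If $r(t,z)>\rho^*$, the rightmost ray is a characteristic of $N$ with density $r(t,z)$, and (C2) gives $\rho^+\ge r(t,z)$.
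\end{proof}

\subsection{Uniqueness}

Let $(\rho,y)$ be an entropy solution. For $s\le t$, \eqref{basic} and $U_x\le0$ give
\[
n(t)\le n(s)+F(t-s)\le U(s,z(s))+F(t-s)\le U(s,z(t))+F(t-s).
\]
So $n(t)\le\tU(t,z(t))$, and equality is clear if $t\notin\cA$. If $t$ lies in a component $(a,b)$ of $\cA$, Lemma \ref{sat} gives $n(t)=U(a,z(t))+F(t-a)\ge\tU(t,z(t))$. This proves \eqref{dec}.

By Lemmas \ref{back} and \ref{ident}, $z$ solves \eqref{pass}. It is unique by Lemma \ref{ode}. Then \eqref{dec} determines $n$, and \eqref{rep} determines $N$. This proves uniqueness and (ii).

\subsection{Existence}\label{exist}

Let $z$ solve \eqref{pass} with $z(0)=y_0$. Define $n$ by \eqref{dec}, $N$ by \eqref{rep}, and $\rho=-N_x$. Then $N$ is Lipschitz, satisfies \eqref{sub}, and $N(0,\cdot)=N_0$. In particular $0\le\rho\le1$. Property (C3) holds by \eqref{alt}. Active points lie in $\{\tU<U\}$, hence outside $\cJ$. So on each component of $\cA$, $z$ is constant and $\dot n=F$.

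\medskip\noindent\textbf{Characteristics.}
Let $(t,x)\notin\Gamma$ with $t>0$. If $N(t,x)=U(t,x)$, a characteristic joins the initial line to $(t,x)$. Suppose that $N(t,x)<U(t,x)$, and let $s$ be a minimizer in \eqref{rep}. Then $s\in\cA$, because $U$ satisfies \eqref{sub}. At times $s'<t$ near $s$, the bracket in \eqref{rep} has derivative $F-g(k)$, where $k=R\big(\frac{x-z(s)}{t-s'}\big)$.

If $s=t$, then $k\in\{0,1\}$ for $s'$ near $t$ and the derivative is positive, which contradicts minimality. So $s<t$, and $g(k)=F$ at $s'=s$. The segment from $(s,z(s))$ to $(t,x)$ is thus a characteristic of speed $\hat\lambda$ or $\check\lambda$. By (C3) it does not return to $\Gamma$. Its density is therefore
\begin{equation}\label{side}
\rh\ \text{ if }x<z(t),\qquad\rc\ \text{ if }x>z(t).
\end{equation}

In both cases a characteristic comes from $\{t=0\}\cup\Gamma$. Together with \eqref{sub}, this shows that, locally off $\Gamma$, $N$ is the Hopf--Lax evolution of its values at a slightly earlier time (at time $0$, near the initial line). Hence $\rho$ is locally a Kruzhkov solution off $\Gamma$, and $\rho\in C^0(\R^+;L^1_{loc})$. Moreover $N_t=g(\rho)$ a.e., so $\rho$ is a weak solution in the whole half-plane.

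\medskip\noindent\textbf{Traces.}
Fix $t>0$. To the left of $z(t)$, we have $\rho=\rho_U$ a.e.\ on $\{N=U\}$ and $\rho=\rh$ a.e.\ on $\{N<U\}$. If $\rho_U(t,z(t)-)=\rh$, the left trace exists. Otherwise, near $z(t)$, the function $U-N$ is strictly monotone on each interval on which it is positive, so it cannot vanish at both ends of such an interval. Then either $N=U$ or $N<U$ on a whole interval $(z(t)-h,z(t))$, and the trace exists again. The right side is treated in the same way.

Condition 2 of Definition \ref{def} now follows from Lemma \ref{ident}. The inequality in condition 3 follows from \eqref{RH} and $\dot n\le F\le F_\alpha(\dot y)$, and it is an equality on $\cA$. If $t\notin\cA$, then $N(t,\cdot)$ touches $U(t,\cdot)$ from below at $z(t)$, so that
\[
\rho^-\le\rho_U(t,z(t)-)\le\rho_U(t,z(t)+)\le\rho^+.
\]
This completes the proof of (i).

\subsection{Stability of the SV trajectory}

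Denote by $Z[\rho_0,y_0]$ the solution of \eqref{pass} starting from $(0,y_0)$. Let $\rho_0^1\le\rho_0^2$ with $\varepsilon=\int(\rho_0^2-\rho_0^1)\,dx<\infty$, and fix $t_0>0$. Cut the segment from $\rho_0^1$ to $\rho_0^2$ into small pieces and apply Lemma \ref{key} to each. The two trajectories starting from $(t_0,y_0)$ then satisfy $0\le z^1-z^2\le K\varepsilon$. By \eqref{start} they differ from $Z[\rho_0^i,y_0]$ by at most $V_bt_0/\rho^*$. Letting $t_0\to0$ gives
\[
0\le Z[\rho_0^1,y_0]-Z[\rho_0^2,y_0]\le K\varepsilon.
\]
For general data put $\rho_0^3=\max\{\rho_0^1,\rho_0^2\}$. Then
\[
Z[\rho_0^1,y_0^2]-Z[\rho_0^2,y_0^2]\le Z[\rho_0^1,y_0^2]-Z[\rho_0^3,y_0^2]\le K\int_\R(\rho_0^2-\rho_0^1)^+\,dx.
\]
Together with \eqref{start}, this is \eqref{esty}.

\subsection{Stability of the density}

\noindent\textbf{Step 1: optimal paths.}
Fix a solution and $T>0$. For each component $I=(a,b)$ of $\cA$, let $z_I$ be the value of $z$ on $I$. Since $n(a)=U(a,z_I)$, we can fix a characteristic from a point $(0,\xi_I)$ to $(a,z_I)$. If $a=0$, it is void and $\xi_I=y_0$. For $s\in I$ we have $n(s)=N_0(\xi_I)+\ell(a,z_I-\xi_I)+F(s-a)$. With \eqref{dec}, this gives
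\begin{equation}\label{foot}
n(s)=N_0(\xi_I)+\tl(s,z_I-\xi_I),\qquad\hat\lambda s<z_I-\xi_I<\check\lambda s,
\end{equation}
where the inequalities come from $n(s)<U(s,z_I)$.

To each $x\ne z(T)$ we attach a path $\gamma_x$ from a point $(0,\xi(x))$ to $(T,x)$. If $N(T,x)=U(T,x)$, it is a single characteristic. Otherwise take a minimizer $s$ in \eqref{rep}, and let $I=(a,b)$ be its component. The path then consists of the fixed characteristic ending at $(a,z_I)$, a \emph{ride} along $\Gamma$ during $[a,s]$, and the characteristic from $(s,z_I)$ to $(T,x)$ found in Section \ref{exist}.

No characteristic ends at an active point. Indeed, by Lemma \ref{back} and (C1) it would extend backwards either to $\Gamma$, contradicting (C3), or to the initial line, contradicting $n<U$. So two paths through the same active point both arrive along $\Gamma$, and they coincide up to that point.

Suppose that two paths with different endpoints meet for the last time at a point which is not active, at a positive time. Both arrive along characteristics, and at least one leaves along a characteristic. By (C1) the incoming speeds agree. The paths thus coincide backwards until $t=0$ or until an active point, and hence until $t=0$. It follows that the paths are ordered. In particular $x\mapsto\xi(x)$ is nondecreasing.

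\medskip\noindent\textbf{Step 2: paths that do not cross $\Gamma$.}
Let $X_-$ (resp.\ $X_+$) be the set of $x$ such that $\gamma_x$ has a ride and $\gamma_x\le z$ (resp.\ $\gamma_x\ge z$) on $[0,T]$. If $x,x'\in X_-$ and $x\le x''\le x'$, then $\gamma_x\le\gamma_{x''}\le z$. So $\gamma_{x''}$ contains the ride of $\gamma_x$. Hence $X_-$ is an interval, and all its paths use the same component $I$. The same holds for $X_+$.

If $\gamma_x$ has a ride and $x\notin X_-\cup X_+$, then $a>0$, and by (C3) its two characteristics lie on opposite sides of $\Gamma$. We claim that
\begin{equation}\label{cross}
\xi_I>z_I\ \text{ if }x<z(T),\qquad\xi_I<z_I\ \text{ if }x>z(T).
\end{equation}
Indeed $(a,z_I)\notin\cJ$, for otherwise the rightmost ray would give $n(t)\le n(a)+o(t-a)$ as $t\to a^+$, whereas $\dot n=F$ on $I$. So $z$ is constant near $a$. The side on which the first characteristic lies then determines the sign of its speed, which is \eqref{cross}.

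\medskip\noindent\textbf{Step 3: differentiation along a path of data.}
For $\theta\in[0,1]$, consider the solution with data
\[
N_{0,\theta}=N_0^1+\theta\Phi,\qquad y_{0,\theta}=y_0^1+\theta(y_0^2-y_0^1),\qquad\text{where }\Phi=N_0^2-N_0^1.
\]
By \eqref{esty}, $\theta\mapsto z_\theta(t)$ is Lipschitz with constant
\[
D=K\|\rho_0^1-\rho_0^2\|_{L^1}+|y_0^1-y_0^2|/\rho^*.
\]
Since $\Phi$ is bounded, $U_\theta$, $n_\theta$ and $N_\theta$ are Lipschitz in $\theta$, uniformly in $(t,x)$. At almost every $\theta$, the quantities $z_\theta(q)$ and $n_\theta(q)$ are differentiable in $\theta$ for all rational $q$, and $N_\theta(T,x)$ is differentiable in $\theta$ for a.e.\ $x$. Fix such $\theta\in(0,1)$ and $x$, and use the paths of the solution with parameter $\theta$.

If $\gamma_x$ has no ride, then $N_{\theta'}(T,x)\le N_{0,\theta'}(\xi(x))+\ell(T,x-\xi(x))$, with equality at $\theta'=\theta$. Hence $\partial_\theta N(T,x)=\Phi(\xi(x))$.

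If $\gamma_x$ leaves $\Gamma$ at $s\in I$, let $q\in I$ be a rational number depending only on $I$. For $\theta'$ near $\theta$, the closed interval between $q$ and $s$ is still active. Therefore
\begin{align*}
N_{\theta'}(T,x)&\le n_{\theta'}(q)+F(s-q)+\ell(T-s,x-z_{\theta'}(q)),\\
n_{\theta'}(q)&\le N_{0,\theta'}(\xi_I)+\tl(q,z_{\theta'}(q)-\xi_I),
\end{align*}
with equalities at $\theta'=\theta$. By (T),
\[
\partial_\theta N(T,x)=\Phi(\xi(x))+(k-k_I)\,\partial_\theta z_\theta(q).
\]
Here $k$ is given by \eqref{side}, and $k_I$ is a maximizer for $\tl(q,z_I-\xi_I)$ that depends only on $I$. By \eqref{foot}, $k_I\in[\rc,\rh]$. By \eqref{cross}, $k_I=k$ unless $x\in X_-\cup X_+$. We have shown that
\[
\partial_\theta N(T,\cdot)=\Phi\circ\xi+p_-\mathbf 1_{X_-}+p_+\mathbf 1_{X_+}\quad\text{a.e.},
\]
with constants $|p_\pm|\le(\rh-\rc)D$. Since $\xi$ is monotone and $X_\pm$ are intervals, the right-hand side has total variation at most $\|\Phi'\|_{L^1}+4(\rh-\rc)D$. For $\varphi\in C_c^1(\R)$ with $|\varphi|\le1$, we get
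\[
\int_\R(\rho^2-\rho^1)(T)\,\varphi\,dx=\int_0^1\!\!\int_\R\partial_\theta N(T,x)\,\varphi'(x)\,dx\,d\theta\le\|\rho_0^1-\rho_0^2\|_{L^1}+4(\rh-\rc)D.
\]
This is \eqref{estrho}. Statement (iv) is proved in Appendix \ref{appopt}. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

Solutions are continuous in time and can be restarted at any time. So it suffices to prove uniqueness on a short interval $[0,T]$. Take $u$ right-continuous, and set $V_b=u(0)$ and $\delta(t)=u(t)-u(0)$. Formula \eqref{RH}, properties (C1) and (C2), and Lemma \ref{back} do not use the ODE or the condition $V_b>0$, so they remain valid.

Let $F(t)$, $\rh(t)$, $\rho^*(t)$ and $c(t)$ be the quantities associated with the speed $u(t)$. They are continuous functions of $u(t)$. Since $v'\le\frac12\max f''<0$, the function $\rho^*(t)=v^{-1}(u(t))$ has locally bounded variation. Put $\kappa=\sup\rh(t)$, where all suprema and infima are over $[0,T]$. By right-continuity we can choose $T$ so small that
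\begin{equation}\label{small}
\begin{gathered}
\sup F<L(\sup\delta),\qquad R(\inf\delta)<\kappa,\qquad2\,TV(\rho^*;[0,T])<\inf\rho^*,\\
F(t)<c(t)(\rho^*(t)-\kappa)\quad\text{on }[0,T].
\end{gathered}
\end{equation}
In particular $\kappa<\rho^*(t)$. We take $\rho_U(t,\cdot)$ right-continuous.

\medskip\noindent\textbf{Step 1: reduction to an ODE.}
Let $(\rho,y)$ be an entropy solution. Now \eqref{basic} reads $\dot z\le\delta(t)$ and $\dot n\le F(t)$, with two equalities if $\rho^->\rho^+$. The first condition in \eqref{small} gives the conclusion of (C3), as well as $L(\dot z)>F(t)$. The proof of Lemma \ref{sat} then shows that $\dot z=\delta(t)$ and $\dot n=F(t)$ a.e.\ on $\cA$.

If $x>z(t)$ and $N(t,x)<U(t,x)$, the characteristic of Lemma \ref{back} starts at an active point and stays to the right of $\Gamma$. Its speed is at least $\inf\delta$, so its density is less than $\kappa$. On $\{N=U\}$ we have $\rho=\rho_U$ a.e. Finally, if $t\notin\cA$, then $N\le U$ gives $\rho^+\ge\rho_U(t,z(t))$. Therefore, for a.e.\ $t$,
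\begin{equation}\label{tr}
\max\{\rho^+,\rho^*(t)\}=\rho^*(t)+\mathbf 1_{\{t\notin\cA\}}\big(\rho_U(t,z(t))-\rho^*(t)\big)^+.
\end{equation}

We now pass to the frame moving with speed $u(t)$, in which $\dot z\le0$ and the flux is $g(t,k)=f(k)-u(t)k$. Define
\[
\tU(t,x)=\min_{0\le s\le t}\Big\{U(s,x)+\int_s^tF\Big\},\qquad E=(\rho_U-\rho^*(t))^+,\qquad r=\rho^*(t)+\mathbf 1_{\{\tU=U\}}E.
\]
These functions depend only on $N_0$ and $u$. The proof of \eqref{dec} applies with $\int_s^tF$ in place of $F(t-s)$. By \eqref{tr},
\begin{equation}\label{pass2}
\dot z=\frac{g(t,r(t,z))}{r(t,z)}\quad\text{a.e.}
\end{equation}
Since $z$ determines $n$ and then $N$, it remains to prove uniqueness for \eqref{pass2}.

\medskip\noindent\textbf{Step 2: the open set $O=\{\tU<U\}$.}
By definition of $\tU$, we have $\tU_t=F(t)$ a.e.\ on $O$. We claim that $-\tU_x\le\kappa$ a.e.\ on $O$. Let $(t,x)\in O$ be such that $\tU_x(t,x)$ and $N_0'(x)$ exist, and let $s<t$ be a minimizing time. If $s>0$, let $k$ be the density of a characteristic of $U$ ending at $(s,x)$. If $s=0$, let $k=-N_0'(x)$. In both cases the Hopf--Lax formula gives, for $\tau\ge0$,
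\[
U(s+\tau,x+h)\le U(s,x)+g(s,k)\tau-kh+o(\tau+|h|).
\]
Taking $\tau=0$ gives $-\tU_x(t,x)=k$. Taking $h=0$ and using the minimality of $s$ gives $g(s,k)\ge F(s)$. So $k\le\rh(s)\le\kappa$, as claimed. By continuity of $\tU$, this bound on the slopes holds on every time slice of $O$.

It follows that $r(t,\cdot)$ is right-continuous for $t>0$. The only case to check is a point where $\tU=U$ and $\rho_U>\rho^*(t)$. Just to its right $\rho_U>\kappa$, so $U-\tU$ decreases wherever it is positive. Hence it remains zero there.

\medskip\noindent\textbf{Step 3: an entropy inequality for $r$.}
Let $Q=\min\{g(t,\rho_U),0\}$, and let $\mu$ be the product of the variation measure of $\rho^*(\cdot)$ with $dx$. Approximating $\rho^*(\cdot)$ by step functions in Kruzhkov's inequalities for $\rho_U$, we get $\partial_tE+\partial_xQ\le\mu$. Multiply by the Lipschitz function $\chi_h=(1-(U-\tU)/h)^+$:
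\[
\partial_t(\chi_hE)+\partial_x(\chi_hQ)\le\mu-\frac1h\mathbf 1_{\{0<U-\tU<h\}}\Big[E\,(U-\tU)_t+Q\,(U-\tU)_x\Big].
\]
The bracket vanishes where $E=0$. Where $E>0$ we have $U_t=Q$, and $|Q|\ge c(t)E$ by concavity. By Step 2 and \eqref{small}, a.e.\ on $O\cap\{E>0\}$ the bracket equals
\[
|Q|\,(\rho^*(t)+\tU_x)-EF(t)\ge E\big[c(t)(\rho^*(t)-\kappa)-F(t)\big]\ge0.
\]
Letting $h\to0$, we obtain $\partial_tr+\partial_xg(t,r)\le2\mu$.

Let $z^1,z^2$ solve \eqref{pass2} with the same initial value. Replacing them by their maximum and minimum, we may assume $z^2\le z^1$. The test functions of Lemma \ref{ode} give, for a.e.\ $t\le T$,
\[
(\inf\rho^*)\,(z^1(t)-z^2(t))\le\int_{z^2(t)}^{z^1(t)}r\,dx\le2\,TV(\rho^*;[0,T])\,\sup(z^1-z^2).
\]
By \eqref{small}, $z^1=z^2$. \qed

\begin{remark}
We do not prove a Lipschitz estimate for time-dependent controls, nor uniqueness for controls that reach $f'(0)$. We also make no claim that the constants in \eqref{estrho} are optimal.
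\end{remark}

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{key}}\label{appkey}

By Lemma \ref{lemr}.B and D, there is a constant $C$ such that $\dot z^2-\dot z^1\le C(z^2-z^1)/t_0$ a.e.\ on $\{z^2>z^1\}$. Gronwall's lemma gives $z^2\le z^1$.

Normalize the potentials by $N_0^1(x)-N_0^2(x)=\int_{-\infty}^x(\rho_0^2-\rho_0^1)$, and put $W=\tU^1-\tU^2$. By \eqref{tU}, $0\le W\le\varepsilon$. By Kruzhkov's comparison theorem, $W$ is nondecreasing in $x$. It is also nondecreasing in time along the rays of $\tU^1$, because there the increments of $\tU^1$ equal $\tl$ and those of $\tU^2$ are at most $\tl$. Set
\[
n^i(t)=\tU^i(t,z^i(t)),\qquad w(t)=W(t,z^1(t)),\qquad\bar w(t)=\max_{[t_0,t]}w.
\]
Recall that each $z^i$ is nonincreasing and each $n^i$ is nondecreasing. We need two lemmas.

\begin{lemma}\label{trans}
Let $1\le i\le j\le2$, and let $\gamma$ be the rightmost ray of $\tU^j$ ending at a point of $\cJ^j$ at a time $a>t_0$. Then $z^i-\gamma$ has at most one zero in $[t_0,a]$. It is negative before that zero and positive after it.
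\end{lemma}

\begin{proof}
The speed of $\gamma$ is $g'(k)$ for some $k\ge\rho^*$. By Lemma \ref{lemr}, $r^i\le r^j=k$ on $\gamma$. Since $\psi(k)>g'(k)$ and $r^i$ is upper semicontinuous, $z^i-\gamma$ is strictly increasing near each of its zeros.
\end{proof}

\begin{lemma}\label{low}
If $w(\tau)<\bar w(\tau)$, then the foot $\xi$ of the rightmost ray of $\tU^1$ ending at $(\tau,z^1(\tau))$ satisfies $z^1(\tau)-\xi\ge\check\lambda t_0$.
\end{lemma}

\begin{proof}
Let $s$ be the last time in $[t_0,\tau]$ with $w(s)=\bar w(\tau)$. For $t\in(s,\tau]$, let $\gamma$ be the rightmost ray of $\tU^1$ ending at $(t,z^1(t))$. If $\gamma(s)\ge z^1(s)$, then $w(t)\ge W(s,\gamma(s))\ge w(s)$, which is false. So $\gamma(s)<z^1(s)$, and Lemma \ref{trans} shows that $(t,z^1(t))\notin\cJ^1$. Hence $z^1$ equals a constant $p$ on $[s,\tau]$. Taking $t=\tau$, we also get $\xi<p$.

Suppose that $p-\xi<\check\lambda t_0$. Then $\tl(t,p-\xi)=Ft-\rc(p-\xi)$ for all $t\ge t_0$, so $\tU^1(s,p)\le\tU^1(\tau,p)-F(\tau-s)$. On the other hand $\tU^2(s,p)\ge\tU^2(\tau,p)-F(\tau-s)$. Thus $w(s)\le w(\tau)$, a contradiction.
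\end{proof}

\noindent\textbf{Step 1: a finite partition.}
Let $J=\{t\ge t_0:(t,z^2(t))\in\cJ^2\}$, a closed set. On intervals disjoint from $J$, $z^2$ is constant and $z^1-z^2$ is nonincreasing. So it suffices to bound $z^1(T)-z^2(T)$ for $T\in J$, $T>t_0$.

Fix $\eta>0$ with $K\varepsilon+\eta/\rho^*\le\check\lambda t_0$. Choose finitely many components $(a_1,b_1),\dots,(a_m,b_m)$ of $(t_0,T)\setminus J$, in increasing order, such that the other components have total length at most $\eta/F$. Put $b_0=t_0$, $a_{m+1}=T$, and
\[
e_j=\sum_{i=1}^j\big(n^2(a_i)-n^2(b_{i-1})\big).
\]
By \eqref{alt}, $0=e_0\le e_1\le\dots\le e_{m+1}\le\eta$.

\medskip\noindent\textbf{Step 2: matching times on the first trajectory.}
If $a_j>t_0$, let $\gamma_j$ be the rightmost ray of $\tU^2$ ending at $(a_j,z^2(a_j))\in\cJ^2$. Its speed is at most $-c$. For $j\le m$ the speed is exactly $-c$. Otherwise, with $\xi$ its foot, we would have $n^2(t)\le N_0^2(\xi)+\tl(t,z^2(a_j)-\xi)<n^2(a_j)$ just after $a_j$.

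By Lemma \ref{trans}, $z^2<\gamma_j$ on $[t_0,a_j)$. So $z^1(t_0)<\gamma_j(t_0)$, while $z^1(a_j)\ge\gamma_j(a_j)$. Let $\sigma_j\in(t_0,a_j]$ be the unique time at which $z^1$ meets $\gamma_j$. If $a_1=t_0$, set $\sigma_1=t_0$.

For $1\le j\le m$ we have $z^2(a_j)=z^2(b_j)$, and hence
\[
z^1(\sigma_j)+c\sigma_j=z^2(a_j)+ca_j<z^2(b_j)+cb_j\le z^1(b_j)+cb_j.
\]
So we can choose $\tau_j\in[\sigma_j,b_j]$ with $z^1(\tau_j)+c\tau_j=z^2(b_j)+cb_j$. Since $z^2(b_j)\le\gamma_{j+1}(b_j)$ and $\dot\gamma_{j+1}\le-c$, we get $z^1(\tau_j)\le\gamma_{j+1}(\tau_j)$. Lemma \ref{trans} then gives $\tau_j\le\sigma_{j+1}$. With $\tau_0=t_0$, we have
\[
\tau_0\le\sigma_1\le\tau_1\le\dots\le\tau_m\le\sigma_{m+1}.
\]

\medskip\noindent\textbf{Step 3: induction.}
We measure the gap between the two vehicles alternately as a distance and as a number of cars:
\[
d_j=z^1(\sigma_j)-z^2(a_j),\qquad p_j=n^2(b_j)-n^1(\tau_j).
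\]
We claim that
\begin{align}
\rho^*d_j&\le\rho^*K\,\bar w(\sigma_j)+e_j&&(1\le j\le m+1),\label{indA}\\
p_j&\le(\rho^*K-1)\,\bar w(\tau_j)+e_j&&(0\le j\le m).\label{indB}
\end{align}
Since $p_0=-w(t_0)\le0$ and $\rho^*K>1$, \eqref{indB} holds for $j=0$.

Assume \eqref{indB} for $j-1$. If $a_j=t_0$, then $d_j=0$ and \eqref{indA} is clear. Otherwise, following $\gamma_j$ and choosing $k=\rho^*$ in \eqref{tl}, we find
\[
\rho^*d_j\le\tl(a_j-\sigma_j,-d_j)=n^2(a_j)-\tU^2(\sigma_j,z^1(\sigma_j))=n^2(a_j)-n^1(\sigma_j)+w(\sigma_j).
\]
The right-hand side is at most $p_{j-1}+e_j-e_{j-1}+\bar w(\sigma_j)$. This gives \eqref{indA}.

Assume \eqref{indA} for some $j\le m$, and let $d=z^1(\tau_j)-z^2(b_j)=c(b_j-\tau_j)$. Then
\begin{equation}\label{d}
0\le d\le d_j\le K\bar w(\tau_j)+e_j/\rho^*\le\check\lambda t_0.
\end{equation}
There are two cases.
\begin{itemize}
\item Suppose that $w(\tau_j)=\bar w(\tau_j)$. Since $\tl(d/c,-d)=\rho^*d$,
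\[
n^2(b_j)\le\tU^2(\tau_j,z^1(\tau_j))+\rho^*d=n^1(\tau_j)-\bar w(\tau_j)+\rho^*d.
\]
With \eqref{d}, this gives \eqref{indB}.
\item Suppose that $w(\tau_j)<\bar w(\tau_j)$. Let $\xi$ be given by Lemma \ref{low}, so that $z^1(\tau_j)-\xi-d\ge0$. For $x>0$ we have $\partial_t\tl\le F$ and $-\partial_x\tl\le\rc$. Since $\tU^2\le\tU^1$,
\[
n^2(b_j)\le N_0^1(\xi)+\tl\big(\tau_j+d/c,\ z^1(\tau_j)-\xi-d\big)\le n^1(\tau_j)+(F/c+\rc)\,d.
\]
By \eqref{K}, $F/c+\rc=\rho^*-1/K$. With \eqref{d}, this gives \eqref{indB} again.
\end{itemize}
The claim is proved. In particular $z^1(T)-z^2(T)\le d_{m+1}\le K\varepsilon+\eta/\rho^*$, and we let $\eta\to0$. \qed

\section{Optimality of the constants}\label{appopt}

By Theorem \ref{main1}(ii), it is enough to compute solutions of \eqref{pass}.

\medskip\noindent\textbf{The constant $1/\rho^*$.}
Let $\rho_0=1$ for $x<0$ and $\rho_0=\rho^*$ for $x>0$. Then $\tU(t,x)=\max_{k\in[\rho^*,1]}(tg(k)-kx)$, and $\cJ$ is the whole half-plane. For $y_0\le0$, the trajectory follows the level line $\tU=-y_0$. So $z(t)=y_0/\rho^*$ for large $t$.

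\medskip\noindent\textbf{The constant $K$.}
Fix $k\in(0,\rc)$ and $k'\in(\rho^*,1)$, and let
\[
A(t,x)=g(k)t-kx,\qquad B_j(t,x)=\beta_j+\max_{q\in[\rh,1]}\big(tg(q)-q(x-\xi_j)\big).
\]
For the flux $G$, these are the potentials of the constant state $k$ and of a rarefaction from $1$ to $\rh$ centered at $\xi_j$. Formula \eqref{tU} commutes with minima. Hence
\[
\tU_\varepsilon=\min\{A+\varepsilon,B_1,\dots,B_m\}
\]
is the potential of a solution of the truncated problem, with a piecewise constant datum $\rho_{0,\varepsilon}$. As $\min_jB_j-A$ decreases in $x$ from $+\infty$ to $-\infty$, we have $\|\rho_{0,\varepsilon}-\rho_{0,0}\|_{L^1}=|\varepsilon|$.

Take $y_0=0$. We choose $(\xi_j,\beta_j)$ inductively so that the following holds when only $B_1,\dots,B_j$ are present and $|\varepsilon|$ is small. After some fixed time, the trajectory is at rest at a point $Z_j(\varepsilon)$ where $A+\varepsilon<\min_{i\le j}B_i$, and $Z_j$ is of class $C^1$. We start with $Z_0=0$.

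Given step $j-1$, take $t_j$ large and set $\xi_j=Z_{j-1}(0)-g'(k')t_j$, so that $\xi_j$ exceeds the previous centers. Choose $\beta_j$ so that $B_j=A$ at $(t_j,Z_{j-1}(0))$. By convexity,
\[
B_j-A\ge\big(g(k)-g(k')\big)(t_j-t)-(k'-k)\big(x-Z_{j-1}(0)\big).
\]
So for large $t_j$ and small $\varepsilon$, $B_j$ does not affect the trajectory before a time $t_j(\varepsilon)$ close to $t_j$. This time is a $C^1$ function of $\varepsilon$, determined by
\begin{equation}\label{entry}
A(t_j(\varepsilon),Z_{j-1}(\varepsilon))+\varepsilon=B_j(t_j(\varepsilon),Z_{j-1}(\varepsilon))=:n_j(\varepsilon).
\end{equation}
The trajectory then follows the level line $B_j=n_j(\varepsilon)$. Along it the other functions do not decrease, because their densities are at most that of $B_j$. It stops when it reaches the line $x=\xi_j-ct$, at the point given by
\begin{equation}\label{exit}
\beta_j+\rho^*(\xi_j-Z_j(\varepsilon))=n_j(\varepsilon).
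\end{equation}
Afterwards all the densities at $Z_j(\varepsilon)$ are at most $\rho^*$, and $\partial_tB_i=F>g(k)$ there for large $t$. This completes the induction.

Let $D_j=-Z_j'(0)$. Differentiating \eqref{entry} and \eqref{exit} at $\varepsilon=0$ gives
\[
\rho^*D_j=1+g(k)\,t_j'(0)+kD_{j-1}=g(k')\,t_j'(0)+k'D_{j-1}.
\]
Define $\vartheta\in(0,1)$ by $\vartheta g(k)+(1-\vartheta)g(k')=0$, and put $\bar k=\vartheta k+(1-\vartheta)k'$. By strict concavity $\bar k<\rho^*$. We obtain $\rho^*D_j=\vartheta+\bar kD_{j-1}$, and therefore
\[
\lim_{m\to\infty}D_m=\frac{\vartheta}{\rho^*-\bar k}=\Big(\rho^*-k-g(k)\,\frac{k'-\rho^*}{|g(k')|}\Big)^{-1}.
\]
Any constant that can replace $K$ in \eqref{esty} is at least $D_m$ for every $m$. The last expression tends to $K$ as $k\to\rc$ and $k'\to\rho^*$. \qed

\end{document}
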